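\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\G{{\bf G}}
\def\T{{\cal T}}
\def\M{{\cal M}}
\def\O{{\cal O}}
\def\RR{{\rm R}}
\def\N{{\rm N}}
\def\ini{{\rm in}}
\def\ord{{\rm ord}}
\def\CH{{\rm CH}}
\def\ov{\overline}

\title{Del Pezzo surfaces with infinitely many R-equivalence classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Colliot-Th\'el\`ene and Sansuc proposed to describe R-equivalence on a rational surface by means of its universal torsors. This is now known to work for del Pezzo surfaces of degree at least 4, which therefore have finitely many R-equivalence classes over any finitely generated extension of $\Q$. We show that in degrees 2 and 1 there can be infinitely many classes, all lifting to the same universal torsor. We also give an explicit rational surface over $\Q(t)$ with infinitely many classes. The classes are separated by an integer invariant, a winding number along a Tate curve.
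\end{abstract}

\section*{Introduction}

Two rational points of a projective variety $X$ over a field $k$ are called R-equivalent if they are joined by a chain of rational curves defined over $k$. Manin \cite{M} introduced this relation in his study of cubic surfaces. The points given by one parametric solution lie in one class, so $X(k)$ can be covered by finitely many parametric solutions only if the set of classes $X(k)/\RR$ is finite.

For geometrically rational surfaces the main tool for studying $X(k)/\RR$ is the theory of universal torsors. Colliot-Th\'el\`ene and Sansuc asked whether a universal torsor with a $k$-point is $k$-rational. When this holds, $X(k)/\RR$ injects into $\CH_0(X)$, and is finite if $k$ is finitely generated over $\Q$ (\cite{CS}, 2.8.12 and 2.8.13). Questions of this kind were part of the motivation for Serganova and Skorobogatov \cite{SS}, who gave a uniform construction of embeddings of the torsors over del Pezzo surfaces of degrees 4, 3 and 2 into cones over homogeneous spaces. The answer is positive for conic bundles with four singular fibres \cite{CSk}, and Tschinkel and Zhang \cite{TZ} recently showed that it is positive for all del Pezzo surfaces of degree 4.

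The first counterexamples are due to Scavia, Tschinkel and Zhang \cite{STZ}. They found a conic bundle over $\Q(s,t)$ with eight singular fibres, hence with $(K_X^2)=0$, for which $X(k)/\RR$ is infinite. Over $\Q(t)$ they obtained, for every $N$, a surface with at least $N$ classes. They also found universal torsors over del Pezzo surfaces of degrees 2 and 1 which are not retract rational. There the obstruction is exhibited by two points of the torsor lying over the same point of the surface. Their method for producing infinitely many classes needs two groups of four singular fibres, and so does not apply to del Pezzo surfaces.

We prove that finiteness fails for del Pezzo surfaces too. For $d=2$ and $d=1$ there is a del Pezzo surface of degree $d$ over a finitely generated extension of $\Q$ with infinitely many R-equivalence classes in a single rational equivalence class (Theorem \ref{main}). The surface of degree 2 is a conic bundle with six singular fibres, the least possible number by \cite{CSk} and \cite{TZ}. The same method gives a conic bundle with infinitely many classes over $\Q(t)$ (Theorem \ref{main2}); over this field Koll\'ar \cite{K} had found such examples among quartic hypersurfaces of dimension at least 5. We do not settle the remaining case of degree 3, nor the question of finiteness over number fields.

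The proof is guided by the following picture. Let a conic bundle over a discretely valued field $K$ degenerate so that its singular fibres separate into two clusters. The universal torsor then breaks into two components, which meet along a product of two tori, one for each cluster. Suppose that each torus has two R-equivalence classes. A path in one component can change the class in one torus only, and a path in the other component can change only the other class. The four classes of the product are thus joined into a circle. A point of the torsor over the function field of a Tate curve $E$ winds the skeleton of $E$ around this circle, and the number of turns is an invariant of R-equivalence. Multiplication by $n$ on $E$ multiplies this number by $n$. In the actual argument we use initial forms of Laurent series and construct no models.

Several ingredients come from earlier work. Multiples of a point on an elliptic curve, and Gauss valuations on the parameter of a rational curve, are used in \cite{STZ}. Loops in a reduction graph are combined with R-equivalence on tori in \cite{CH}. Degenerations whose components meet in an irrational variety are used in \cite{NO}. The torus of Section \ref{S3} was studied by Kunyavskii \cite{Ku} and Gille \cite{G}.

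The paper is arranged as follows. Section \ref{S1} collects the properties of universal torsors that we need. In Section \ref{S2} we define the winding number and deduce a criterion for $X(k)/\RR$ to be infinite. Section \ref{S3} deals with the torus attached to a cluster of three fibres. In Section \ref{S4} we construct a del Pezzo surface and a Tate curve on it. The main theorems are stated and proved in Section \ref{S5}.

\section{Universal torsors}\label{S1}

Let $K$ be a field of characteristic $0$. A {\sl conic bundle} is a smooth projective surface $X$ over $K$ with a morphism $\pi:X\to\P^1$ whose geometric fibres are smooth conics or pairs of lines. Fix $P_0\in X(K)$, and let $\T\to X$ be the universal torsor which has a $K$-point $y_0$ over $P_0$. Over any extension of $K$ the Picard group of $\T$ is trivial and the invertible regular functions on $\T$ are constant (\cite{CS}, 2.1). For a field $F\supset K$ we say that $P\in X(F)$ {\sl lifts} if it is the image of a point of $\T(F)$. The next two lemmas are standard.

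\begin{lem}\label{lift}
{\rm (i)} If $P\in X(F)$ is rationally equivalent to $P_0$, then $P$ lifts.

{\rm (ii)} Let $h:\P^1_F\to X_F$ be a morphism such that $h(0)$ lifts. Then there is a point $y\in\T(F(\tau))$, regular at $\tau=0$ and $\tau=\infty$, such that $y(0)$ lies over $h(0)$ and $y(\infty)$ lies over $h(\infty)$.
\end{lem}
{\em Proof} The evaluation of a torsor under a torus factors through $\CH_0(X_F)$, see \cite{CSR}, Prop. 12. This gives (i). For (ii), change the coordinate so that the two points are $h(0)$ and $h(1)$. A torsor over $\A^1_F$ under an $F$-torus comes from $F$, so the restriction of $h$ to $\A^1_F$ lifts to $\T$. Now substitute $\tau/(1+\tau)$ for the coordinate. QED

\begin{lem}\label{xi}
Let $(e_0,e_1)\in K^2$ be homogeneous coordinates of $\pi(P_0)$. The morphism $\T\to\P^1$ is given by regular functions $\xi_0,\xi_1$ without common zeros, with the following property. Let $\ell$ be a linear form over a finite extension $K'$ of $K$. Assume that the fibre over $\ell=0$ is a pair of lines conjugate over a quadratic extension $L/K'$, and that $\ell(e_0,e_1)\in\N_{L/K'}(L^*)$. Then $\ell(\xi_0,\xi_1)$ is the norm of a regular function on $\T_L$.
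\end{lem}
{\em Proof} The inverse image of $\O(1)$ on $\T$ is trivial. This gives $\xi_0$ and $\xi_1$, which we normalise by $\xi_i(y_0)=e_i$. The inverse image of one of the two lines is the divisor of a regular function $z$ on $\T_L$. The functions $\ell(\xi_0,\xi_1)$ and $\N(z)$ have the same divisor, so their ratio is a constant. Evaluating at $y_0$ we see that this constant is a norm. QED

\medskip

We write $x=\xi_0/\xi_1$ for the affine coordinate on $\P^1$.

\section{Initial forms and winding numbers}\label{S2}

In this section $K$ is complete with respect to a discrete valuation $\ord$, with uniformiser $s$ and residue field $k$. Let $\O$ be the ring of Laurent series $\sum_{j\in\Z}a_ju^j$ over $K$ which converge for all $u\ne0$, and let $\M$ be the field of fractions of $\O[\tau]$. Put $\Lambda=k(s,u,\tau)$, where $s$ is now read as a variable. For $a\in K^*$ with $\ord(a)=i$ let $\ini(a)\in\Lambda$ be $s^i$ times the residue of $as^{-i}$.

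For $p=(\alpha,\beta)\in\R^2$ and a non-zero $f=\sum a_{jl}u^j\tau^l\in\O[\tau]$ set
$$\nu_p(f)=\min\,(\ord(a_{jl})+j\alpha+l\beta),\qquad
\ini_p(f)=\sum\ini(a_{jl})u^j\tau^l,$$
the sum being taken over the terms where the minimum is attained. We obtain a valuation $\nu_p$ of $\M$ and a homomorphism $\ini_p:\M^*\to\Lambda^*$. If $\nu_p(g)>\nu_p(f)$, then $\ini_p(f+g)=\ini_p(f)$. When $f$ does not involve $\tau$ we write $\nu_\alpha$ and $\ini_\alpha$. These constructions extend to finite extensions of $K$, and $\ini_p$ commutes with the norm of an unramified quadratic extension.

Giving $s,u,\tau$ the weights $1,\alpha,\beta$ we also define $\ini_p:\Lambda^*\to\Lambda^*$. When $p$ stays in a bounded set, only finitely many terms of a series can attain the minimum. Hence for $f\in\M^*$ the function $\nu_p(f)$ is continuous in $p$, and
\begin{equation}
\ini_{p'}(f)=\ini_{p'}(\ini_p(f))\quad\text{for all $p'$ close to $p$.}\label{near}
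\end{equation}

\begin{defi}
A sign character is a homomorphism $\varepsilon$ from a subgroup $H\subset\Lambda^*$ to $\{\pm1\}$ with the following property. If $h\in H$, then the elements $\ini_p(h)$ and $h(s,\gamma s^iu^n,\tau)$, where $p\in\R^2$, $\gamma\in k^*$, $i\in\Z$, $n\geq1$, belong to $H$ and have the same sign as $h$.
\end{defi}

By (\ref{near}), for $f\in\M^*$ the set of $p$ such that $\ini_p(f)\in H$ is open, and $\varepsilon(\ini_p(f))$ is locally constant on it.

For the rest of this section we assume that there are a sign character and real numbers $a_-<a_+$ such that, at every point of $\T(\M)$ and for every $p\in\R^2$,
\begin{equation}
\nu_p(x)<a_+\ \Rightarrow\ \ini_p(\xi_0)\in H,\qquad
\nu_p(x)>a_-\ \Rightarrow\ \ini_p(\xi_1)\in H.\label{C}
\end{equation}
Here $\nu_p(0)=+\infty$ and $\nu_p(\infty)=-\infty$. Given $y\in\T(\M)$, let $\rho(p)$ be the point of $[a_-,a_+]$ nearest to $\nu_p(x)$, and define
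$$\Phi_y(p)=\big((a_+-\rho(p))\,\varepsilon(\ini_p(\xi_0)),\
(\rho(p)-a_-)\,\varepsilon(\ini_p(\xi_1))\big),$$
where a coordinate is $0$ if its first factor is $0$. This is a continuous map $\Phi_y:\R^2\to\R^2\setminus\{0\}$.

Let $q\in K^*$, $\ord(q)>0$, and let $E$ be the Tate curve with period $q$ (see \cite{Si}, Ch. V). Its function field $F=K(E)$ consists of the fractions $f$ of elements of $\O$ such that $f(qu)=f(u)$. Thus $F(\tau)\subset\M$. For $f\in F(\tau)^*$ the valuations of $f$ at $(\alpha,\beta)$ and $(\alpha+\ord(q),\beta)$ agree, and the initial forms differ by the substitution $u\mapsto\ini(q)u$. Therefore, for $y\in\T(F(\tau))$ the map $\Phi_y$ is defined on the cylinder $C\times\R$, where $C$ is the circle $\R/\ord(q)\Z$. For $y\in\T(F)$ it does not depend on $\beta$, and we let $w(y)\in\Z$ be the winding number of $\Phi_y:C\to\R^2\setminus\{0\}$ around $0$.

\begin{prop}\label{wind}
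If the images of $y,y'\in\T(F)$ in $X(F)$ are R-equivalent, then $w(y)=w(y')$.
\end{prop}
{\em Proof} Suppose first that the images coincide. Then $\xi_i(y')=\lambda\xi_i(y)$ for some $\lambda\in F^*$. At each $p$ at least one of the hypotheses in (\ref{C}) holds, so $\ini_p(\lambda)\in H$. The sign of $\ini_p(\lambda)$ is locally constant on $\R^2$, hence constant. Thus $\Phi_{y'}=\pm\Phi_y$, and $w(y')=w(y)$.

By Lemma \ref{lift} (ii) it remains to show that $w(y(0))=w(y(\infty))$ for any $y\in\T(F(\tau))$ regular at $0$ and $\infty$. Let $f\in F(\tau)$ be regular at $0$, and let $\beta\to+\infty$. If $f(0)\neq0$, then eventually $f$ and $f(0)$ have the same valuation and initial form at $(\alpha,\beta)$. If $f(0)=0$, the valuation of $f$ tends to $+\infty$. Both statements are uniform in $\alpha\in[0,\ord(q)]$. Applying them to $\xi_0$ and $\xi_1$, which do not both vanish at $\tau=0$, we get $\Phi_y(\cdot,\beta)=\Phi_{y(0)}$ for $\beta\gg0$. In the same way $\Phi_y(\cdot,\beta)=\Phi_{y(\infty)}$ for $\beta\ll0$. So $\Phi_y$ is a homotopy between these two loops. QED

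\begin{prop}\label{crit}
Let $f:E\to X$ be a morphism sending the origin to $P_0$, and let $x=\pi\circ f\in F$. Suppose that $C$ is cut into arcs by $2m>0$ points so that

{\rm (a)} $\nu_\alpha(x)$ is alternately $a_-$ and $a_+$ at these points, and $a_-<\nu_\alpha(x)<a_+$ on the open arcs;

{\rm (b)} $\varepsilon(\ini_\alpha(x))$ takes opposite values on adjacent open arcs.

\noindent Let $K_0\subset K$ be a field of definition of $X$, $E$ and $f$, and let $P_n\in X(K_0(E))$ be the point given by $f\circ[n]$. Then there is an integer $N>0$ such that the points $P_N,P_{2N},P_{3N},\ldots$ are rationally equivalent to $P_0$ over $K_0(E)$, and no two of them are R-equivalent, even over $F$.
\end{prop}
{\em Proof} The group law of $E$ gives $[P_n]-[P_0]=n([P_1]-[P_0])$ in $\CH_0(X_{K_0(E)})$. The class $[P_1]-[P_0]$ has finite order $N$, because $X$ becomes rational over a finite extension. If $N$ divides $n$, then $P_n$ lifts to some $y_n\in\T(F)$ by Lemma \ref{lift} (i).

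The image of $P_n$ in $\P^1$ is $x(u^n)$, which satisfies (a) and (b) with $2mn$ points. On each open arc $\Phi_{y_n}$ stays in an open quadrant, and the product of the signs of its coordinates is the sign of $\ini_\alpha(x(u^n))$. By (b), at each of the $2mn$ points $\Phi_{y_n}$ crosses an axis. By (a) the two axes are crossed alternately. Hence $\Phi_{y_n}$ makes $2mn$ quarter turns in the same direction, and $|w(y_n)|=mn/2$. We conclude by Proposition \ref{wind}. QED

\section{The torus of a triquadratic extension}\label{S3}

Let $k$ be a field of characteristic $0$, and let $L_i=k(\sqrt{d_i})$, $i=1,2,3$, be quadratic extensions whose compositum $M$ has degree 8. Let $T$ be the torus
$$\N_{L_1/k}(z_1)=\N_{L_2/k}(z_2)=\N_{L_3/k}(z_3)\ne0.$$
It contains two $k$-rational subtori: the scalars $\G_m$, and the product of the three norm one tori. If $z\in T(k)$ has common norm $c$, then $z^2=c\cdot(z_i/\ov z_i)$. Hence the group $T(k)/\RR$ is killed by 2. The following lemma is essentially contained in \cite{Ku} (see also \cite{G}); we include a proof.

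\begin{lem}\label{kun}
There exist $k$ and $d_1,d_2,d_3$ such that $T(k)/\RR\neq1$.
\end{lem}
{\em Proof} Start with a triquadratic extension of $\Q$, with Galois group $G$. Let $T'=T/\G_m$ and $k=\Q(T')$. The map $T(k)\to T'(k)$ is surjective, so it is enough to show that the generic point of $T'$ is not R-equivalent to 1.

The cocharacter lattice of $T'$ is $Y=\Z^3+\Z(\frac12,\frac12,\frac12)$, on which $G$ acts by sign changes. Let $G_i$ be the stabiliser of the $i$-th basis vector. Sending generators to $(\frac12,\frac12,\frac12)$ and to the basis vectors we get an exact sequence
$$0\to J\to\Z[G]\oplus\bigoplus_{i=1}^3\Z[G/G_i]\to Y\to0.$$
It remains exact on taking invariants under any subgroup, since the invariants of a non-trivial subgroup in $Y$ are spanned by basis vectors. So it defines a flasque resolution of $T'$. If the generic point is R-equivalent to 1, this resolution has a rational section (\cite{CSR}, Thm. 2). Then $J$ is a direct summand of a permutation module (\cite{CSF}, Prop. 7.4). Since $G$ is a 2-group, the modules $\Z_2[G/G']$ are indecomposable, and by the Krull--Schmidt theorem $J\otimes\Z_2$ is a direct sum of such modules.

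We have $J\otimes\Q=\Q[G]\oplus\Q^3$. Thus there are four summands, and each of the seven non-trivial characters of $G$ occurs in exactly one of them. Two summands of rank at least 4 would share a non-trivial character, and $3+1+1+1<7$. Therefore $J\otimes\Z_2=\Z_2[G]\oplus\Z_2^3$, and $\hat{\rm H}^0(G,J)$ has order $8^3$. But the group of coinvariants of $Y$ has order 2, so the exact sequence bounds this order by $2\cdot4^3$. This is a contradiction. QED

\medskip

Fix such a field $k$, a point $t\in T(k)$, and a homomorphism $\varepsilon_0:T(k)/\RR\to\{\pm1\}$ with $\varepsilon_0(t)=-1$. For a rational map $z$ from a $k$-rational variety to $T$, the values of $z$ at general $k$-points are R-equivalent; we denote their sign by $\varepsilon_0(z)$. For a map from an affine space this is the sign at every $k$-point where $z$ is regular.

\begin{lem}\label{sign}
Let $H\subset\Lambda^*$ be the group of common norms of the points $z\in T(\Lambda)$. Sending the common norm of $z$ to $\varepsilon_0(z)$ defines a sign character $\varepsilon$ on $H$. All squares lie in $H$ and have sign $1$.
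\end{lem}
{\em Proof} Two points with the same common norm differ by a point of the product of the norm one tori, on which $\varepsilon_0$ is trivial. So $\varepsilon$ is well defined. Squares are the norms of scalars. Invariance under $u\mapsto\gamma s^iu^n$ is clear.

Let $h$ be the common norm of $z$. Then $\ini_p(h)$ is the common norm of $(\ini_p(z_i))$. Choose integer weights $w_0,w_1,w_2$ for $s,u,\tau$ which give the same initial forms of the $z_i$ as $p$ does. These three initial forms have the same norm, hence the same weight $e$. The rational map
$$\lambda^{-e}z(\lambda^{w_0}s,\lambda^{w_1}u,\lambda^{w_2}\tau)$$
from $\A^4$ to $T$ restricts to $z$ on $\lambda=1$ and to $(\ini_p(z_i))$ on $\lambda=0$. Hence $\varepsilon(\ini_p(h))=\varepsilon(h)$. QED

\medskip

The next proposition supplies the paths which change the sign.

\begin{prop}\label{quartic}
There exist a monic quartic polynomial $U\in k[u]$ and elements $b_i\in d_ik^{*2}$, $i=1,2,3$, such that each $U-b_iu^2$ is separable and is the norm of a polynomial in $L_i[u]$, and such that $c=U(0)$ belongs to $H$ and $\varepsilon(c)=-1$.
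\end{prop}
{\em Proof} Put $\delta=d_1d_2d_3$. Let the bar denote the automorphism of $M$ changing the signs of all the $\sqrt{d_i}$. Let $\sigma_i$ fix $\sqrt{d_i}$ and change the other two signs, so that ${\rm Gal}(M/k(\sqrt\delta))=\{1,\sigma_1,\sigma_2,\sigma_3\}$.

Take $g\in M^*$ with $\mu=g\ov g\in k$, and $\lambda\in k(\sqrt\delta)$ with $\lambda\ov\lambda=1$. Write $g_0=g$ and $g_i=\sigma_i(g)$. For $\{i,j,l\}=\{1,2,3\}$ define
$$z_i=\sqrt\delta\,\big(\lambda(u-g_0)(u-g_i)-\ov\lambda(u-\ov g_j)(u-\ov g_l)\big).$$
We have $\sigma_i(z_i)=z_i$ and $\sigma_j(z_i)=\ov z_i$, so $z_i\in L_i[u]$. Put $r_m=g_m+\ov g_m$ and $n_m=u^2-r_mu+\mu$. Then
\begin{equation}
z_i\ov z_i=\delta\Big(\lambda^2\prod_{m=0}^3(u-g_m)+\lambda^{-2}\prod_{m=0}^3(u-\ov g_m)-n_0n_i-n_jn_l\Big).\label{norm}
\end{equation}
The only term of $n_0n_i+n_jn_l$ which depends on $i$ is $(r_0r_i+r_jr_l)u^2$. Let $\omega_i=(r_0+r_i-r_j-r_l)/2$. Then $\omega_i\in\sqrt{d_jd_l}\,k$, and $\omega_i^2-(r_0r_i+r_jr_l)$ does not depend on $i$. The leading coefficient of each $z_i$ is $\kappa=\sqrt\delta(\lambda-\ov\lambda)\in k$. If $\kappa$ and the $\omega_i$ are non-zero, we conclude that
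$$\N(z_i/\kappa)=U-b_iu^2,\qquad b_i=\delta\omega_i^2/\kappa^2\in d_ik^{*2},$$
for a monic quartic $U\in k[u]$ independent of $i$. Moreover,
\begin{equation}
z_i(0)=g_0g_i\cdot\sqrt\delta\,\big(\lambda-\ov\lambda\mu^2/g_0g_1g_2g_3\big).\label{zero}
\end{equation}

It remains to choose $g$ and $\lambda$. Let $c_0$ be the common norm of $t=(t_1,t_2,t_3)$, and let $\gamma_i=c_0/t_jt_l$. Then $\gamma_i\sigma_i(\gamma_i)=\gamma_i\ov\gamma_i=1$ and $\gamma_i\sigma_i(\gamma_j)=\gamma_l$. By Hilbert's Theorem 90 there is $g'\in M^*$ with $\sigma_i(g')=\gamma_ig'$. We have $g'\ov{g'}\in k$, and $g'\sigma_i(g')/t_i$ does not depend on $i$. So for $g=g'$ and general $\lambda$, formula (\ref{zero}) shows that $(z_i(0))$ is a multiple of $t$ by a non-zero element of $L_1\cap L_2=k$.

Now let $g=g'\zeta/\ov\zeta$, where $\zeta\in M^*$. The pairs $(\zeta,\lambda)$ are the $k$-points of an open subset of $\A^8\times\P^1$. Hence $\varepsilon_0((z_i(0)))=-1$ whenever the $z_i(0)$ are non-zero, and then $\varepsilon(U(0))=-1$. The non-vanishing of $\kappa$, $\omega_i$, $z_i(0)$ and the separability of (\ref{norm}) are open conditions on $(\zeta,\lambda)$. They are satisfiable over $\ov k$, where $g_0,\ldots,g_3,\lambda$ are independent parameters; for separability divide (\ref{norm}) by $\lambda^2$ and let $\lambda\to\infty$. So they hold at some $k$-point. QED

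\section{Del Pezzo surfaces}\label{S4}

We keep $k$, $H$, $\varepsilon$, $U$, $b_i$ and $c$ from Section \ref{S3}, and put $K=k((s))$.

\begin{prop}\label{dp}
There exist $\theta_i,\theta_i'\in k[[s]]$, both congruent to $b_i$ modulo $s$, and a del Pezzo surface $X$ of degree $2$ over $K$ with a conic bundle $\pi:X\to\P^1$ whose generic fibre has Brauer class
$${\cal A}=\sum_{i=1}^3\big(d_i,\,(x-\theta_i)(1-s^2\theta_i'x)\big).$$
\end{prop}
{\em Proof} The monic sextic $P(x)=\prod_i(x-b_i)(x-s^{-2}b_i^{-1})$ has constant term $s^{-6}$. So $P=g^2-xh$, where $g=x^3+s^{-3}$ and $\deg h\leq4$. Choose a form $G_0(x_0,x_1;y_0,y_1,y_2)$ of bidegree $(2,2)$ such that
$$G_0(x,1;y_0,y_1,xy_1)=xy_0^2+2gy_0y_1+hy_1^2.$$
For a form $G$ of bidegree $(2,2)$ and $\eta\ne0$ let $X\subset\P^1\times\P^2$ be given by
$$(x_0y_1-x_1y_2)^2=\eta^2G.$$
Every divisor of bidegree $(2,2)$ can be written in this way. A general one is smooth, and the projection to $\P^2$, which is its anticanonical map, is finite of degree 2. Hence $X$ is a del Pezzo surface of degree 2 for $(G,\eta)$ in a dense Zariski open set. This set has $K$-points arbitrarily close to $(G_0,0)$.

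Let $\pi$ be the first projection. Writing $x_0y_1-x_1y_2=\eta w$ we see that the fibres over $x$ and over $\infty$ are the conics
$$w^2=G(x,1;y_0,y_1,xy_1-\eta w),\qquad w^2=G(1,0;y_0,\eta w,y_2).$$
The determinant of the first has degree at most 6 in $x$, and both equations make sense for $\eta=0$. At $(G_0,0)$ this determinant is $-P$, and the fibre over a root $\theta$ of $P$ splits over $K(\sqrt\theta)$. This field is $K(\sqrt{d_i})$ for $\theta=b_i$ and for $\theta=s^{-2}b_i^{-1}$. The second conic becomes $w^2=2y_0y_2+h_4y_2^2$ for some $h_4\in K$, which is smooth and has a $K$-point.

By Hensel's lemma these properties persist for $(G,\eta)$ close to $(G_0,0)$. The singular fibres then lie over points $\theta_i$ and $s^{-2}\theta_i'^{-1}$ of the required form and split over $K(\sqrt{d_i})$, and the fibre at $\infty$ is smooth with a $K$-point. Thus the class of the generic fibre has the same residues as ${\cal A}$, so differs from ${\cal A}$ by a constant. Both classes vanish at $\infty$, since $(d_i,-s^2\theta_i')=(d_i,-d_i)=0$. QED

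\begin{prop}\label{tate}
Let $E$ be the Tate curve over $K$ with period $q=cs^2$. There is a morphism $f:E\to X$ such that, if $P_0$ is the image of the origin, then $(\ref{C})$ and conditions {\rm (a)}, {\rm (b)} of Proposition $\ref{crit}$ hold with $a_-=-2$ and $a_+=0$.
\end{prop}
{\em Proof} Let $\varphi(u)=U(u)/u^2$. Write $\varphi(u)=cu^{-2}A(u)=u^2B(1/u)$, where $A$ and $B$ are quartic polynomials over $k$ with constant term 1. Define
$$\Theta(u)=\varphi(u)\prod_{n\geq1}A(q^nu)B(q^n/u),\qquad
\Theta'(u)=qu^{-2}\,\Theta(cs/u).$$
Both series lie in $\O$. Using $(cs)^2=cq$ one checks that both are multiplied by $cq^{-2}u^{-4}$ when $u$ is replaced by $qu$. Thus $\psi=\Theta/\Theta'$ is a function on $E$, of degree at most 4, and
\begin{equation}
\psi(u)\,\psi(cs/u)=s^{-2}.\label{sym}
\end{equation}
We have $\Theta'(u)=A(cs/u)\prod_{n\geq1}A(q^ncs/u)B(q^nu/cs)$. Hence for $|\alpha|<1$ we get $\ini_\alpha(\Theta')=1$ and $\ini_\alpha(\psi)=\ini_\alpha(\varphi)$. Therefore
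\begin{equation}
\nu_\alpha(\psi)=-2|\alpha|\ \text{ for }|\alpha|\leq1,\qquad
\ini_\alpha(\psi)=\begin{cases}cu^{-2}&\text{for }0<\alpha<1,\\ u^2&\text{for }-1<\alpha<0.\end{cases}\label{trop}
\end{equation}

Modulo $s$ the series $\Theta-\theta_i\Theta'$ is $(U-b_iu^2)/u^2$. The polynomial $U-b_iu^2$ is a separable norm from $L_i[u]$, so the residue field of each of its roots contains $\sqrt{d_i}$. By Hensel's lemma the fibre $\psi^{-1}(\theta_i)$ consists of the lifts of these four roots, and its residue fields contain $\sqrt{d_i}$. By (\ref{sym}) the same holds for the fibre over $s^{-2}\theta_i'^{-1}$. Hence $\psi^*{\cal A}$ is unramified on $E$.

Choose $e\in k^*$ with $\varphi(e)\neq b_i$ for all $i$. Modulo $s$ we have $\psi(e)-\theta_i\equiv\varphi(e)-b_i$ and $1-s^2\theta_i'\psi(e)\equiv1$. So both elements are non-zero norms from $K(\sqrt{d_i})$, and $\psi^*{\cal A}$ vanishes at $e\in E(K)$. This class is killed by 2, and its evaluation factors through $\CH_0(E_F)$. Therefore it also vanishes at the $F$-point $eu^2$, the sum of $e$ and twice the generic point. Thus the conic over $x=\psi(eu^2)$ has an $F$-point. This point defines $f:E\to X$.

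Apply Lemma \ref{xi} with $(e_0,e_1)=(\psi(e),1)$. It shows that $\xi_0-\theta_i\xi_1$ and $\xi_1-s^2\theta_i'\xi_0$ are norms from $\M(\sqrt{d_i})$ at every point of $\T(\M)$. If $\nu_p(x)<0$, the first three elements have initial form $\ini_p(\xi_0)$. If $\nu_p(x)>-2$, the last three have initial form $\ini_p(\xi_1)$. This proves (\ref{C}).

Finally, (\ref{trop}) and the periodicity of $\psi$ show that $\psi(eu^2)$ satisfies (a) for the four points of $\frac12\Z/2\Z$. On the open arcs its initial form is alternately a square and $c$ times a square. Since $\varepsilon(c)=-1$, we obtain (b). QED

\section{Main theorems}\label{S5}

\begin{theo}\label{main}
Let $d=2$ or $d=1$. There exist a finitely generated extension $F_0$ of $\Q$ and a del Pezzo surface $X$ of degree $d$ over $F_0$ such that the map $X(F_0)/\RR\to\CH_0(X)$ has an infinite fibre. In particular, $X(F_0)/\RR$ is infinite, and some universal torsor over $X$ has infinitely many R-equivalence classes of $F_0$-points.
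\end{theo}
{\em Proof} Take $X$, $E$ and $f$ from Section \ref{S4}. They are defined over a finitely generated subfield $K_0\subset K$. For $d=2$ apply Proposition \ref{crit} and put $F_0=K_0(E)$.

The fibre of $\pi$ through $P_1$ is a smooth conic with infinitely many $F_0$-points. One of them lies neither on an exceptional curve nor on the ramification curve of the anticanonical map. Blowing it up gives a del Pezzo surface of degree 1 with the same group $\CH_0$. Points which are R-equivalent on the new surface have R-equivalent images in $X$, so we obtain the case $d=1$.

The last statement holds because rationally equivalent points lift to the same universal torsor, as in Lemma \ref{lift} (i). QED

\medskip

With clusters of four fibres a sign character exists already over a finite residue field. This allows a much smaller ground field.

\begin{theo}\label{main2}
Let $V$ be a smooth projective model of the geometrically rational surface over $\Q(t)$ given by
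\begin{align*}
x_1^2+(t^2-1)(t^2-25)\,x_2^2&=4,\\
x_3^2-(36-5x_1^2)\,x_4^2&=6\,(33-5x_1^2)(34-5x_1^2).
\end{align*}
Then $V(\Q(t))/\RR$ is infinite, and so is its image in $V(\Q_5(t))/\RR$.
\end{theo}
{\em Proof} Let $\pi:X\to\P^1$ be a conic bundle over $\Q$ whose generic fibre is given by the second equation with $x_1=x+1/x$. Let $E$ be the elliptic curve
$$r^2=36-5(x+1/x)^2=(x^2-5)(x^{-2}-5)$$
with origin $(x,r)=(1,4)$. The point at infinity $x_3/x_4=r$ of the conic defines a morphism $E\to X$. Let $f$ be its composition with $[2]$, and let $P_0$ be the image of the origin. We first check the hypotheses of Proposition \ref{crit} for $K=\Q_5$, with uniformiser $5$ and $a_\pm=\pm\frac12$.

Here $\Lambda=\F_5(s,u,\tau)$. Let $H$ consist of the elements $s^e\N(g)$ with $g\in\F_{25}(s,u,\tau)^*$, and let $\varepsilon(s^e\N(g))=(-1)^e$. This is a sign character. We claim that $h\in\Lambda^*$ lies in $H$ if it is a norm from $\Lambda(\sqrt{\gamma s},\sqrt2)$ to $\Lambda(\sqrt{\gamma s})$ for both $\gamma=1$ and $\gamma=2$. Indeed, let $\varpi\in\F_5[s,u,\tau]$ be an irreducible polynomial prime to $s$ which occurs in $h$ with odd exponent, and let $\kappa$ be its residue field. Then 2 is a square in $\kappa(\sqrt s)$ and in $\kappa(\sqrt{2s})$. If 2 were not a square in $\kappa$, then $2s$ and $4s$ would both be squares in $\kappa$, which is absurd. So $\varpi$ splits over $\F_{25}$, and is a norm up to a constant. All constants are norms, and the claim follows.

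The fibres of $\pi$ over the roots of $5x^4-24x^2+5$ and $5x^4-23x^2+5$ are singular. At these roots $36-5x_1^2$ equals 2 and 3, respectively; both are non-squares modulo 5. Each polynomial has a root $\theta$ with $\ord(\theta)=\frac12$, and also the root $1/\theta$. The field $K(\theta)$ is $\Q_5(\sqrt5)$ for the first polynomial and $\Q_5(\sqrt{10})$ for the second. The element $1-\theta$ is a square in $K(\theta)$. So Lemma \ref{xi} with $(e_0,e_1)=(1,1)$ shows that $\xi_0-\theta\xi_1$ and $\xi_1-\theta\xi_0$ are norms from $\M(\theta,\sqrt2)$ to $\M(\theta)$ at every point of $\T(\M)$. Taking initial forms and using the claim we obtain (\ref{C}).

The curve $E$ has the Weierstrass equation $\eta^2=\zeta(\zeta-16)(\zeta-36)$. Over $\Q_5$ it is a Tate curve with $\ord(q)=2$, and $q$ is a square since the points of order 2 are rational. The involution $(x,r)\mapsto(1/x,r)$ fixes the origin, so it is $[-1]$. The involution $(x,r)\mapsto(-x,r)$ has no fixed points, so it is the translation by a point of order 2. It exchanges the two zeros $Z,Z'$ of $x$, whose field of definition is $\Q(\sqrt{-5})$. The poles of $x$ are $-Z$ and $-Z'$, hence $4Z=2(Z+Z')=0$. The points killed by 4 whose parameter $u$ has integral valuation are defined over $\Q_5$, because $\sqrt{-1}$ and $\sqrt q$ lie in $\Q_5$. Replacing $u$ by $1/u$ if necessary, we conclude that both zeros of $x$ have $\ord(u)\equiv\frac12$ and both poles have $\ord(u)\equiv-\frac12$ modulo 2.

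It follows that $\ini_\alpha(x)$ is a monomial for $\alpha\notin\frac12+\Z$, and that the slope of $\nu_\alpha(x)$ drops by 2 at $\frac12$ and rises by 2 at $-\frac12$. This function has period 2, and it vanishes at $0$ since $x(1/u)=1/x(u)$. Therefore $\nu_\alpha(x)=\alpha$ on $[-\frac12,\frac12]$ and $\nu_\alpha(x)=1-\alpha$ on $[\frac12,\frac32]$. Inside these intervals $\ini_\alpha(x)$ is a constant multiple of $u$ and of $s/u$, respectively. Thus $\pi\circ f=x(u^2)$ satisfies (a) and (b). By Proposition \ref{crit} the points $P_n$, $n\geq1$, represent infinitely many R-equivalence classes of $X(F)$, where $F=\Q_5(E)$.

It remains to descend to $\Q(t)$. The subfield of $\Q(E)$ fixed by $[-1]$ is $\Q(x+1/x,r)$. We identify it with $\Q(t)$ by
$$x+\frac1x=\frac{12t}{t^2+5},\qquad r=\frac{6(t^2-5)}{t^2+5}.$$
Then $\Q(E)=\Q(t,\sqrt D)$, where $D=-(t^2-1)(t^2-25)$. Over $\Q(E)$ the function $(x_1+x_2\sqrt D)/2$ is a coordinate on the first conic in the definition of $V$, and $x_1$ is the sum of this function and its inverse. This gives a birational equivalence between $V$ and $X$ over $\Q(E)$, hence a bijection $V(F)/\RR\to X(F)/\RR$ (\cite{CSR}, Prop. 10).

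Let $\phi_n=x\circ[2n]$, the image of $P_n$ in $\P^1$. The involution $[-1]$ inverts $\phi_n$ and fixes $r\circ[2n]$. Hence
$$x_1=\phi_n+\phi_n^{-1},\qquad x_2=(\phi_n-\phi_n^{-1})/\sqrt D$$
is a solution of the first equation in $\Q(t)$, for which $36-5x_1^2$ is a non-zero square in $\Q(t)$. It extends to a point $Q_n\in V(\Q(t))$. Over $F$ the point $P_n$ and the image of $Q_n$ lie on the same smooth fibre of $\pi$, so they are R-equivalent. Thus the $Q_n$ represent infinitely many classes of $V(F)/\RR$. Since $\Q(t)\subset\Q_5(t)\subset F$, the theorem follows. QED

\end{document}
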